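\documentclass[pra,preprint,floatfix,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Fast rotation-mediated bosonic Josephson junctions in position and momentum spaces: A speed limit and a protocol that matches it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rotating double well can host Josephson dynamics of scalar bosons in position and momentum spaces at once. In the protocols studied so far, however, separating the momentum wells makes the tunneling period grow rapidly. We determine how much of this slowdown is unavoidable and give a protocol that removes the rest. Let $\Omega$ be the rotation frequency, $\omega$ the transverse frequency in the rotating frame, and $m=1+4\Omega^2/\omega^2$. We prove a speed limit for a general trap and any number of interacting bosons. It forces the Rabi period of a junction with momentum amplitude of order $\Omega$ to be at least of order $m$. We then construct a trap whose Rabi period is at most $m$ times the nonrotating one at every rotation frequency. For $\omega=2\Omega$ the period at most doubles, while the momentum wells move apart without bound. Finally, at fast rotation the interacting dynamics converges to that of a nonrotating one-dimensional junction, uniformly in the number of bosons. The transverse momentum correlations then become a magnified image of the position correlations. A bounded period and a sharp image coexist precisely for $\Omega\lesssim\omega\ll\Omega^2$.
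\end{abstract}

\maketitle

\section{Introduction}\label{introduction}
The coherent flow of particles across a weak link was predicted by Josephson for superconductors \cite{Josephson}. With ultracold bosons, the link is the barrier of a double well, and the system is called a bosonic Josephson junction \cite{Smerzi,Albiez}. Its many-body dynamics includes damped oscillations and fragmentation, which the mean-field theory misses \cite{Sakmann}.

The two reservoirs can also be two momentum states. Such a junction was proposed for spin-orbit-coupled condensates in Ref.~\cite{Hou} and observed in Ref.~\cite{Mukhopadhyay}. Dutta, Roy, and Alon \cite{DRA} found numerically that rotation produces one for scalar bosons, because the two wells carry opposite transverse momenta. Their bare double well becomes self-trapped at $\Omega=0.5$. After compensating the centrifugal potential they reached $\Omega=0.7$, where one transfer between the wells takes $8.5$ Rabi periods of the nonrotating trap. Roy and Alon \cite{RoyAlon} then reported, for the uncompensated trap, a period that grows exponentially with $\Omega$ and a momentum amplitude that grows only linearly.

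Rotation acts as a magnetic field, and the suppression of tunneling by such a field is well known \cite{Jain,Dykman}. For deep wells it has been quantified rigorously \cite{FSW22,Morin}, and the splitting can even vanish \cite{FSW25}. It is also known that bosons in a rotating narrow channel acquire an effective mass \cite{Sinha}. These works describe given traps. To our knowledge, it has remained open whether a trap can be designed in which a momentum-space junction survives fast rotation, and how fast that junction can be.

In the present work we answer both questions analytically. We begin with a speed limit for a general rotating trap. We then give a protocol that matches this limit up to a constant factor, and extend the analysis to the many-body and mean-field dynamics. The proofs are collected in the supplemental material below.

\section{Theoretical Method}\label{theory}
We consider $N$ bosons in two dimensions, with $\hbar$ and the boson mass set to one. In the frame rotating at frequency $\Omega>0$,
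\begin{equation}
\hat H=\sum_{j=1}^N\hat h(\mathbf r_j)+\sum_{i<j}W(\mathbf r_i-\mathbf r_j),\qquad
\hat h=\tfrac12\hat{\mathbf p}^2+\Omega\hat l_z+V(\mathbf r).
\label{eq:H}
\end{equation}
The double well of Refs.~\cite{DRA,RoyAlon} is $V=U_0(x)+\frac12y^2$, where
\begin{equation}
U_0(x)=\begin{cases}\frac32(1-x^2), & |x|\le\frac12,\\[2pt] \frac12(|x|-2)^2, & |x|\ge\frac12.\end{cases}
\end{equation}
Its Rabi period without rotation is $t_{Rabi}=2\pi/\Delta_0$, with $\Delta_0$ the lowest gap of $-\frac12\partial_x^2+U_0$. Ref.~\cite{DRA} gives $t_{Rabi}=132.498$. For a rotating trap we likewise write $T=2\pi/\Delta$, with $\Delta$ the lowest gap of $\hat h$.

The interaction is $W=\Lambda w/(N-1)$ with $\Lambda\ge0$. We assume that $w$ is even, $0\le w\le w_0$, and $|\nabla w|\le w_1$. This includes the Gaussian interaction of Ref.~\cite{DRA}. We monitor the fraction $P_L(t)$ of bosons with $x<0$ and the fraction $P_+(t)$ with $p_y>0$. Expectation values of one-body operators are taken per particle.

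For a transverse frequency $\omega>0$, define
\begin{equation}
\nu=\sqrt{\omega^2+4\Omega^2},\qquad m=\frac{\nu^2}{\omega^2}=1+\frac{4\Omega^2}{\omega^2},\qquad \kappa=\frac{2\Omega}{\nu^2}\le\frac1\nu,
\end{equation}
and introduce the operators
\begin{equation}
\hat P=\hat p_x+\Omega y,\quad \hat\Pi=\hat p_y+\Omega x,\quad \hat X=x-\kappa\hat\Pi,\quad \hat Y=y-\kappa\hat P .
\end{equation}
They satisfy $[\hat X,\hat P]=[\hat Y,\hat\Pi]=i$, and all other commutators vanish. These are the usual variables of a parabolic channel, obtained by a transformation of Pauli--Fierz type \cite{PauliFierz,Sinha}. We have $\frac12\hat{\mathbf p}^2+\Omega\hat l_z=\frac12(\hat P-2\Omega y)^2+\frac12\hat\Pi^2-\frac12\Omega^2\mathbf r^2$. Completing the square in $y$ gives the exact identities
\begin{align}
\hat h&=\frac{\hat P^2}{2m}+\frac12\hat\Pi^2+\frac12\nu^2\hat Y^2+R(\hat X+\kappa\hat\Pi,\hat Y+\kappa\hat P),\label{eq:h}\\
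\hat p_y&=-\Omega\hat X+(1-\Omega\kappa)\hat\Pi,\label{eq:py}
\end{align}
where $R(x,y)=V-\frac12\Omega^2\mathbf r^2-\frac12\omega^2y^2$ and $0<\Omega\kappa<\frac12$. Thus $\hat X$ is the coordinate of a particle of mass $m$, and $(\hat Y,\hat\Pi)$ is an oscillator of frequency $\nu$. We denote its ground state by $\chi$ and its number operator by $\hat n$.

\section{Rotating a generic trap and a speed limit}\label{limit}
As a first step, we ask what any trap can achieve. Here $V$ need not be separable or symmetric, and the interaction may have either sign.

\medskip\noindent\textbf{Result 1.} \emph{Let $V$ have bounded second derivatives, with $\partial_y^2V\le\Omega^2+\omega^2$. Let $W$ be even and bounded, with bounded gradient, and let the spectrum of $\hat H$ have a finite infimum $E_0$. Consider a state with finite second moments of position and momentum and with energy $E_0+N\mathcal E$. Then, for all $t\ge0$,}
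\begin{equation}
\Big|\frac{d\langle\hat X\rangle}{dt}\Big|\le\sqrt{\frac{2\mathcal E}{m}},\qquad
\big|\langle\hat p_y\rangle+\Omega\langle x\rangle\big|\le\sqrt{2\mathcal E},
\label{eq:speed}
\end{equation}
\begin{equation}
\big|\langle\hat p_y\rangle_t-\langle\hat p_y\rangle_0\big|\le\sqrt{2\mathcal E}\,\Big(\frac{\Omega t}{\sqrt m}+2\Big).
\label{eq:transfer}
\end{equation}
\emph{Suppose further that $N=1$ and that the two lowest eigenstates $\psi_0,\psi_1$ are nondegenerate and have finite second moments. Then the momentum amplitude $q=|\langle\psi_1|\hat p_y|\psi_0\rangle|$ obeys}
\begin{equation}
q\le\Omega\sqrt{\frac{T}{4\pi m}}+\sqrt{\frac{\pi}{T}} .
\label{eq:qT}
\end{equation}

The proof is in Sec.~S1. It is a boost argument in the spirit of Bloch's theorem \cite{Bohm}. Equation~\eqref{eq:qT} is of $f$-sum-rule type, and related one-body guiding-center bounds appear in Ref.~\cite{Pantsialei}. Equations~\eqref{eq:speed} and \eqref{eq:transfer} hold for interacting bosons arbitrarily far from equilibrium.

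Since $\Omega/\sqrt m<\omega/2$, the rate in Eq.~\eqref{eq:transfer} is capped by the transverse confinement, however fast the trap rotates. All the traps of Refs.~\cite{DRA,RoyAlon} have $\omega\le1$, so their rate is below $\sqrt{\mathcal E/2}$. Moreover, if $T\ge1$ and $q\ge a\Omega\ge\sqrt\pi$, then Eq.~\eqref{eq:qT} gives
\begin{equation}
T\ge4\pi m\,\big(a-\sqrt\pi/\Omega\big)^2 .
\label{eq:lower}
\end{equation}

In summary, a junction with momentum amplitude of order $\Omega$ must have a period at least of order $m$. No reshaping of the barrier can avoid this factor.

\section{Protocol to generate a fast momentum-space Josephson junction}\label{protocol}
Compensating the centrifugal potential alone leaves a particle of mass $m$ in the original double well. Its tunneling exponent then grows as $\sqrt m$. We therefore also divide the longitudinal potential and the interaction by $m$:
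\begin{equation}
V_P(\mathbf r)=\frac{U(x)}{m}+\frac12\omega^2y^2+\frac12\Omega^2\mathbf r^2,\qquad W_P=\frac Wm,\qquad \omega\ge1 .
\label{eq:protocol}
\end{equation}
Now $R=U(x)/m$. In the rescaled time $\tau=t/m$, the coordinate $\hat X$ has unit mass and moves in $U$, apart from the shift $\kappa\hat\Pi$ in Eq.~\eqref{eq:h}.

At moderate rotation this shift is not small, and its effect on the splitting cannot be treated as a perturbation. We control it by adjusting the two curvatures of $U_0$. Let $U_\epsilon$ be the even function with minimum zero and
\begin{equation}
U_\epsilon'(x)=\max\Big\{-\frac{3x}{1+3\epsilon},\ \frac{x}{1-\epsilon}-2\Big\}\quad(x\ge0),\qquad
\epsilon=\frac{m-1}{m^2\nu^2-1}.
\label{eq:Ueps}
\end{equation}
Setting $\epsilon=0$ returns $U_0$. Since $\nu^2\ge m$, we have $\epsilon\le(m^2+m+1)^{-1}<\frac13$. We also have $\epsilon\le\nu^{-2}$, so the adjustment disappears at fast rotation. The two minima of the classical energy lie at $x=\mp2(1-\epsilon)$ and $p_y=\pm2(1-\epsilon)\Omega$.

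\medskip\noindent\textbf{Result 2.} \emph{For the trap \eqref{eq:protocol} with $U=U_\epsilon$, for every $\Omega>0$ and every $\omega\ge1$,}
\begin{equation}
T\le m\,t_{Rabi}=\Big(1+\frac{4\Omega^2}{\omega^2}\Big)t_{Rabi}.
\label{eq:upper}
\end{equation}
\emph{As $\Omega\to\infty$, uniformly in $\omega\ge1$, one has $T/m\to t_{Rabi}$ and $q/\Omega\to a_0$. Here $a_0>0$ is the modulus of the matrix element of $x$ between the two lowest states of $-\frac12\partial_x^2+U_0$.}
\medskip

Equation~\eqref{eq:upper} involves no two-mode or semiclassical approximation. We prove it in Sec.~S2 using the gap comparison theorem of Andrews and Clutterbuck \cite{AC}. The limits are derived in Sec.~S4. Together with Eq.~\eqref{eq:lower}, they show that the protocol is optimal at fast rotation up to the factor $t_{Rabi}/(4\pi a_0^2)$. This factor is about $2.6$ if $a_0$ is estimated by the well position $2$.

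\begin{table}[htbp]
\caption{The closed-form expressions of the protocol for three choices of $\Omega$ and $\omega$. The imaging width $\delta_p$ is defined in Eq.~\eqref{eq:widths}. All quantities are dimensionless.}\label{table}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\Omega$ & $\omega$ & bound on $T/t_{Rabi}$ & momentum wells & $\delta_p$\\ \hline
0.7 & 1 & 2.96 & $\pm1.29$ & 0.89\\
5 & 10 & 2 & $\pm9.99$ & 0.40\\
20 & 80 & 1.25 & $\pm40.0$ & 0.30
\end{tabular}
\end{ruledtabular}
\end{table}

The first row of Table~\ref{table} uses the largest rotation frequency shown in Ref.~\cite{DRA} and the same transverse trap. Half a Rabi period is at most $1.48\,t_{Rabi}$. The transfer time reported there is $8.5\,t_{Rabi}$, with momentum wells at $\pm1.4$. That value includes a weak interaction, $\Lambda=0.04$, so the comparison is indicative. The other rows show the effect of raising $\omega$ together with $\Omega$.

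The protocol also extends the barrierless junction of Ref.~\cite{DRA} to fast rotation. Indeed, $\partial_x^2V_P\ge\Omega^2-3/m$, so $V_P$ is a convex single well when $m\Omega^2\ge3$. The barrier then exists only in the rotating frame.

In summary, the Rabi period grows at most quadratically with $\Omega$ at fixed $\omega$, and it stays bounded when $\omega$ is proportional to $\Omega$.

\section{Rotation-generated Josephson junctions at the many-body level}\label{manybody}
We now include the interaction. Let $U\ge0$ be any potential whose derivative has Lipschitz constant $K$. Both $U_0$ and $U_\epsilon$ qualify, with $K=3$. We compare the protocol with the nonrotating one-dimensional junction
\begin{equation}
\hat H_{1D}=\sum_j\Big[\frac12\hat P_j^2+U(\hat X_j)\Big]+\frac{\Lambda}{N-1}\sum_{i<j}w(\hat X_i-\hat X_j,0).
\end{equation}
Let $\Phi(\tau)=e^{-i\hat H_{1D}\tau}\Phi(0)$ be any bosonic solution with finite energy $Ne_0$. Let $\Psi(t)$ evolve under the protocol \eqref{eq:protocol} from $\Psi(0)=\Phi(0)\otimes\chi^{\otimes N}$.

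We write $\gamma^{(k)}$ and $\gamma^{(k)}_{1D}$ for the $k$-body reduced density matrices of $\Psi$ and $\Phi$, normalized to unit trace. Further, $\rho^{(k)}_{1D}$ is the $k$-body position density of $\Phi$, and $n^{(k)}$ is the joint probability density of $-p_{y,1}/\Omega,\dots,-p_{y,k}/\Omega$ in $\Psi$. Two widths enter the result,
\begin{equation}
\delta_x=\kappa\sqrt{\frac\nu2}\le\frac1{\sqrt{2\nu}},\qquad
\delta_p=\frac{1-\Omega\kappa}{\Omega}\sqrt{\frac\nu2}.
\label{eq:widths}
\end{equation}

\medskip\noindent\textbf{Result 3.} \emph{For all $\Omega>0$, $\omega\ge1$, $N\ge2$, $1\le k\le N$, and $\tau=t/m\ge0$, in trace norm,}
\begin{equation}
\big\|\gamma^{(k)}(t)-\gamma_{1D}^{(k)}(\tau)\otimes(|\chi\rangle\langle\chi|)^{\otimes k}\big\|_1\le\eta_k\equiv\frac{C\tau}{\sqrt\nu}\min\big\{N,\ k\,e^{2\Lambda w_0\tau}\big\},
\label{eq:main}
\end{equation}
\emph{where $C=K+2\sqrt{Ke_0}+4\Lambda w_1(1+\sqrt{2e_0})$. Moreover,}
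\begin{align}
\big\|n^{(k)}(t)-\rho_{1D}^{(k)}(\tau)\big\|_{L^1}&\le\eta_k+2k\,\delta_p\sqrt{2e_0},\label{eq:image}\\
|P_L(t)-P_L^{1D}(\tau)|&\le\tfrac12\eta_1+\delta_x\sqrt{2e_0},\label{eq:PL}\\
|P_+(t)-P_L^{1D}(\tau)|&\le\tfrac12\eta_1+\delta_p\sqrt{2e_0},\label{eq:Pplus}
\end{align}
\emph{where $P_L^{1D}$ is the fraction of bosons with $X<0$ in $\Phi$.}
\medskip

The proof is in Sec.~S3. Its estimate on the spreading of observables adapts an idea of Erd\H{o}s and Schlein \cite{ES}. Dimensional reduction to a mean-field equation, without rotation, is treated in Ref.~\cite{BT}. Here the limiting system is itself a many-body junction, and the convergence is uniform in $N$.

Let us discuss the consequences. The ordered eigenvalues of $\gamma^{(1)}$ and $\gamma^{(1)}_{1D}$ differ in total by at most $\eta_1$. Hence the rotating junction inherits the depletion and fragmentation of the nonrotating one, as well as its damped oscillations. For an initially factorized state, both systems approach their mean-field dynamics as $N\to\infty$ \cite{Spohn,KP}. The same bounds therefore hold at the mean-field level.

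Ref.~\cite{DRA} prepares the bosons in the interacting ground state of the left well. In our protocol this means using $U=\frac12(x+2)^2$ before the quench. Section~S4 shows that this state has the form assumed above, up to a norm error $O(\nu^{-1/2})$ at fixed $N$.

By Eq.~\eqref{eq:widths}, $\delta_p\to0$ exactly when $\Omega\to\infty$ with $\omega/\Omega^2\to0$. The factor $m$ stays bounded exactly when $\omega\gtrsim\Omega$. This selects the window
\begin{equation}
\Omega\lesssim\omega\ll\Omega^2 .
\label{eq:window}
\end{equation}
For $\omega=2\Omega$ we have $m=2$, and all errors in Result 3 are $O(\Omega^{-1/2})$ at fixed $k$, $\tau$, and $e_0$. For $\Omega\ll\omega\ll\Omega^2$ we have $m\to1$, and the slowdown disappears altogether.

Neither side of the window can be relaxed. For $\omega\ll\Omega$, Eq.~\eqref{eq:transfer} shows that changing $\langle\hat p_y\rangle$ by an amount of order $\Omega$ takes a diverging time at bounded $\mathcal E$, in any trap. For $\omega$ of order $\Omega^2$, the image is blurred by a Gaussian of finite width $\delta_p$. For $\omega\gg\Omega^2$ the momentum wells merge, since
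\begin{equation}
\Big|P_+(t)-\frac12\Big|\le\frac{\eta_1}2+\frac{\langle|\hat X|\rangle_{\Phi(\tau)}}{\sqrt{2\pi}\,\delta_p}.
\label{eq:merge}
\end{equation}

In summary, within the window \eqref{eq:window} the full Josephson dynamics appears in both position and momentum spaces, on a time scale that remains bounded as the rotation increases.

\section{Concluding remarks}
The rapid loss of tunneling in rotating bosonic Josephson junctions can be avoided. The unavoidable slowdown is of order $1+4\Omega^2/\omega^2$, and the protocol \eqref{eq:protocol} attains this order. It gives scalar bosons a momentum-space junction with arbitrarily distant wells and a bounded period. The protocol also maps position correlations of every order onto the transverse momentum, which may be useful for detecting them.

The results have different ranges. The bound \eqref{eq:upper} holds at every rotation frequency, but it concerns the Rabi period of noninteracting bosons. The momentum amplitude is determined only as $\Omega\to\infty$. The constants in Eq.~\eqref{eq:main} are not optimized, and over a full period that bound is informative only for very large $\nu$. Sharper many-body estimates at moderate rotation and an extension to contact interactions remain open. In practice, the centrifugal term must be canceled accurately on the scale of $U/m$. A synthetic gauge field, which has no such term, may be the more convenient realization.

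\section*{Supplemental material}

\subsection*{S1. Proof of Result 1}
Under the stated assumptions the second moments remain finite and Ehrenfest's theorem applies. The hypothesis on $V$ says that $R$ is concave in $y$.

Apply the unitary $\exp(i\lambda\sum_j\hat X_j)$, which preserves bosonic symmetry. It shifts every $\hat P_j$ by $\lambda$ and leaves $\hat X_j,\hat Y_j,\hat\Pi_j$ unchanged. Thus every $y_j$ moves by $\kappa\lambda$ and every $x_j$ is fixed, so the interaction energy does not change. By concavity, $R(x,y+\kappa\lambda)\le R+\kappa\lambda\,\partial_yR$. The new energy is at least $E_0$, and Eq.~\eqref{eq:h} gives
\begin{equation}
0\le\mathcal E+\lambda\Big\langle\frac{\hat P}{m}+\kappa\,\partial_yR\Big\rangle+\frac{\lambda^2}{2m}\qquad\text{for all real }\lambda .
\end{equation}
The coefficient of $\lambda$ is $d\langle\hat X\rangle/dt$, because the internal forces cancel in pairs. Minimizing over $\lambda$ gives the first inequality in Eq.~\eqref{eq:speed}. When $R$ is independent of $y$, a boosted ground state attains equality.

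The unitary $\exp(i\lambda\sum_jy_j)$ shifts each $\hat\Pi_j$ by $\lambda$ and leaves $x_j,y_j,\hat P_j$ unchanged. It gives $0\le\mathcal E+\lambda\langle\hat\Pi\rangle+\lambda^2/2$, and hence the second inequality. Since $\mathcal E$ is conserved, both inequalities hold at all times. Inserting them into Eq.~\eqref{eq:py} proves Eq.~\eqref{eq:transfer}.

For $N=1$, take the state $\sqrt{1-c^2}\,\psi_0+c\,\psi_1$, which has $\mathcal E=c^2\Delta$. The expectation value of an operator $\hat A$ oscillates at frequency $\Delta$ with amplitude $2c\sqrt{1-c^2}\,|A_{10}|$, where $A_{10}=\langle\psi_1|\hat A|\psi_0\rangle$. Letting $c\to0$ in Eq.~\eqref{eq:speed} yields
\begin{equation}
|X_{10}|\le(2m\Delta)^{-1/2},\qquad|\Pi_{10}|\le(\Delta/2)^{1/2}.
\label{eq:elements}
\end{equation}
Equation~\eqref{eq:qT} follows from Eq.~\eqref{eq:py} and $\Delta=2\pi/T$.

\subsection*{S2. Proof of the bound on the Rabi period}
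We use Theorem 1.3 of Ref.~\cite{AC}, in the following form. Let $\mathcal U$ be semiconvex on a bounded convex domain of diameter $L$, and let $\tilde U$ be even. Suppose that
\begin{equation}
\tfrac12\big[\nabla\mathcal U(\mathbf a+d\mathbf e)-\nabla\mathcal U(\mathbf a-d\mathbf e)\big]\cdot\mathbf e\ \ge\ \tilde U'(d)
\label{eq:modulus}
\end{equation}
for all unit vectors $\mathbf e$ and all $d>0$ with $\mathbf a\pm d\mathbf e$ in the domain. Then the lowest Dirichlet gap of $-\frac12\nabla^2+\mathcal U$ is at least that of $-\frac12\partial_x^2+\tilde U$ on $[-L/2,L/2]$.

Piecewise quadratic potentials cause no difficulty. Mollifying $\mathcal U$ preserves Eq.~\eqref{eq:modulus}, and $\tilde U'$ can be approximated uniformly from below on $d>0$. For confining potentials the Dirichlet eigenvalues on growing disks and intervals converge to those on the plane and the line. The theorem therefore holds there too.

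Represent $\hat X$ and $\hat z=\hat\Pi/(\sqrt m\,\nu)$ by multiplication. A real representation of this kind is also used in Ref.~\cite{Dykman}. Equations~\eqref{eq:h} and \eqref{eq:protocol} become
\begin{equation}
m\hat h=-\tfrac12(\partial_X^2+\partial_z^2)+\mathcal U,\qquad
\mathcal U=U_\epsilon(X+\beta z)+\tfrac12Gz^2,
\label{eq:real}
\end{equation}
with $\beta^2=m-1$ and $G=m^2\nu^2$. Thus $\epsilon=\beta^2/(G-1)$. We verify Eq.~\eqref{eq:modulus} with $\tilde U=U_0$.

Write $\mathbf e=(c,s)$ and $u=|c+\beta s|$. For some $x$, the left side of Eq.~\eqref{eq:modulus} equals
\[
\tfrac u2\big[U_\epsilon'(x+ud)-U_\epsilon'(x-ud)\big]+Gs^2d .
\]
The function $U_\epsilon''$ is even and nondecreasing in $|x|$. Its integral over an interval of given length is therefore smallest when the interval is centered. So it suffices to prove
\begin{equation}
u\,U_\epsilon'(ud)+Gs^2d\ge U_0'(d).
\label{eq:goal}
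\end{equation}
Set $b_1=3/(1+3\epsilon)$ and $b_2=1/(1-\epsilon)$. The Cauchy--Schwarz inequality and $\beta^2/G\le\epsilon$ give
\begin{align}
u^2&\le\Big(\frac13+\frac{\beta^2}G\Big)(3c^2+Gs^2)\le\frac{3+Gs^2}{b_1},\label{eq:a}\\
c^2&\le(u+\beta|s|)^2\le\Big(\frac1{b_2}+\epsilon\Big)\big[b_2u^2+(G-1)s^2\big]=b_2u^2+(G-1)s^2,\label{eq:b}\\
u^2&\le\Big(1+\frac{\beta^2}G\Big)(c^2+Gs^2)\le(1+\epsilon)(1+Gs^2).\label{eq:c}
\end{align}

For $d\le\frac12$ we have $U_0'(d)=-3d$. Using $U_\epsilon'(x)\ge-b_1x$ and Eq.~\eqref{eq:a}, the left side of Eq.~\eqref{eq:goal} is at least $(Gs^2-b_1u^2)d\ge-3d$.

For $d\ge\frac12$ we have $U_0'(d)=d-2$. Using $U_\epsilon'(x)\ge b_2x-2$, we need
\[
f(d)\equiv(b_2u^2+Gs^2-1)\,d-2u+2\ge0 .
\]
The slope of $f$ is nonnegative by Eq.~\eqref{eq:b} and $c^2+s^2=1$. At $d=\frac12$, we use $4u\le2u^2+2$, then $2-b_2\le1-\epsilon$, and then Eq.~\eqref{eq:c}:
\[
2f(\tfrac12)\ge1+Gs^2-(2-b_2)u^2\ge\epsilon^2(1+Gs^2)\ge0 .
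\]
This proves Eq.~\eqref{eq:goal}. Hence $m\Delta\ge\Delta_0$, which is Eq.~\eqref{eq:upper}.

\subsection*{S3. Proof of Result 3}
In the time $\tau$, and up to a phase, the dynamics is generated by
\begin{equation}
\mathcal H\equiv m\Big(\hat H-\frac{N\nu}2\Big)=\mathcal H_0+\sum_jD_j+\frac\Lambda{N-1}\sum_{i<j}D_{ij},\qquad
\mathcal H_0=\hat H_{1D}+m\nu\sum_j\hat n_j .
\end{equation}
Here $D_j=U(\hat X_j+\kappa\hat\Pi_j)-U(\hat X_j)$ and $D_{ij}=w(x_{ij},y_{ij})-w(\hat X_{ij},0)$, with $x_{ij}=x_i-x_j$ and similarly for the other variables. The state $\Xi(\tau)=\Phi(\tau)\otimes\chi^{\otimes N}$ evolves under $\mathcal H_0$.

\emph{Size of the perturbation.} From $0\le U(x-U'/K)\le U-U'^2/2K$ we get $U'^2\le2KU$. All terms of $\hat H_{1D}$ are nonnegative, so at all times
\[
\|\hat P_j\Xi\|^2\le2e_0,\qquad\|U'(\hat X_j)\Xi\|^2\le2Ke_0 .
\]
In $\Xi$, the variable $\kappa\Pi_j$ is a centered Gaussian of width $\delta_x$, independent of the $X$'s. Taylor's theorem gives
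\begin{equation}
|D_j|\le|U'(X_j)|\,|\kappa\Pi_j|+\tfrac K2(\kappa\Pi_j)^2 .
\label{eq:taylor}
\end{equation}
Since $\nu\ge1$, it follows that
\begin{equation}
\|D_j\Xi\|\le\delta_x\sqrt{2Ke_0}+\tfrac{\sqrt3}2K\delta_x^2\le d_1\equiv\nu^{-1/2}\big(\sqrt{Ke_0}+\tfrac K2\big).
\end{equation}
In $D_{ij}$, add and subtract $w(x_{ij},0)$. The operator $x_{ij}$ commutes with both $y_{ij}$ and $\hat X_{ij}$. Hence, for any state $\Psi$,
\begin{equation}
\|D_{ij}\Psi\|\le w_1\big(\|\hat Y_{ij}\Psi\|+\kappa\|\hat P_{ij}\Psi\|+\kappa\|\hat\Pi_{ij}\Psi\|\big).
\label{eq:pair}
\end{equation}
For $\Xi$ we have $\|\hat Y_{ij}\Xi\|=\nu^{-1/2}$ and $\|\hat\Pi_{ij}\Xi\|=\nu^{1/2}$. Therefore
\begin{equation}
\|D_{ij}\Xi\|\le d_2\equiv2w_1\nu^{-1/2}\big(1+\sqrt{2e_0}\big).
\end{equation}
Note that $2(d_1+\Lambda d_2)=C/\sqrt\nu$.

\emph{Spreading of observables.} Work on the full tensor product space. Let $O$ be self-adjoint, act on particles $1,\dots,k$, and have $\|O\|\le1$. Put $O(\tau)=e^{i\mathcal H\tau}Oe^{-i\mathcal H\tau}$ and $w_{jl}=w(\mathbf r_j-\mathbf r_l)$. Define $r_j=1$ for $j\le k$, and
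\[
r_j(\tau)=\frac\Lambda{N-1}\sum_{l\ne j}\int_0^\tau\big\|[w_{jl},O(\tau')]\big\|\,d\tau'\qquad(j>k).
\]
For each set $S$ of one or two particles there is a bounded self-adjoint $O_S(\tau)$, acting as the identity on the particles in $S$, such that
\begin{equation}
\|O(\tau)-O_S(\tau)\|\le\sum_{j\in S}r_j(\tau).
\label{eq:local}
\end{equation}
If $S$ meets $\{1,\dots,k\}$, take $O_S=0$. Otherwise, let $\mathcal H_S$ be $\mathcal H$ with all pair terms involving $S$ deleted, and take $O_S=e^{i\mathcal H_S\tau}Oe^{-i\mathcal H_S\tau}$. Equation~\eqref{eq:local} follows by integrating the $\tau'$ derivative of $e^{i\mathcal H_S(\tau-\tau')}O(\tau')e^{-i\mathcal H_S(\tau-\tau')}$.

Now $O_{\{j,l\}}$ commutes with $w_{jl}$, and $\|w_{jl}-w_0/2\|\le w_0/2$. Thus $\|[w_{jl},O(\tau)]\|\le w_0(r_j+r_l)$. The sum $\Sigma=\sum_jr_j$ then satisfies $\Sigma(\tau)\le k+2\Lambda w_0\int_0^\tau\Sigma$. Gr\"onwall's inequality gives
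\begin{equation}
\Sigma(\tau)\le k\,e^{2\Lambda w_0\tau}.
\end{equation}

\emph{Comparison of the evolutions.} First take $\Phi(0)$ in the domain of $\hat H_{1D}$. The one-body parts are Schr\"odinger operators with nonnegative potentials, as in Eq.~\eqref{eq:real}, and $D_j\Xi$ is square integrable. So $\Xi(\tau)$ lies in the domains of both $\mathcal H_0$ and $\mathcal H$. Differentiating $\langle O(\tau')\rangle_{\Xi(\tau-\tau')}$ with respect to $\tau'$ gives
\begin{equation}
\langle O\rangle_{\Psi(t)}-\langle O\rangle_{\Xi(\tau)}=i\int_0^\tau\big\langle[\mathcal H-\mathcal H_0,O(\tau')]\big\rangle_{\Xi(\tau-\tau')}\,d\tau' .
\end{equation}
In the term containing $D_j$ or $D_{ij}$, we may subtract $O_{\{j\}}$ or $O_{\{i,j\}}$ from $O(\tau')$ without changing the commutator. By Eq.~\eqref{eq:local}, these terms are at most $2d_1r_j$ and $2d_2(r_i+r_j)$ in modulus. The integrand is therefore bounded by $2(d_1+\Lambda d_2)\Sigma(\tau')$. Without the subtraction it is bounded by $2(d_1+\Lambda d_2)N$. Taking the supremum over $O$ proves Eq.~\eqref{eq:main}. Approximation in the energy norm extends it to every $\Phi(0)$ of finite energy.

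\emph{Densities.} By Eq.~\eqref{eq:py}, in the state $\Xi$ the variable $-p_{y,j}/\Omega$ equals $X_j$ plus an independent centered Gaussian of width $\delta_p$. The same holds for $x_j$, with width $\delta_x$. Cauchy--Schwarz gives
\[
\|\partial_j\rho_{1D}^{(k)}\|_{L^1}\le2\|\hat P_j\Phi\|\le2\sqrt{2e_0}.
\]
Convolution with a Gaussian of width $\delta$ in each variable thus changes $\rho^{(k)}_{1D}$ by at most $2k\delta\sqrt{2e_0}$ in $L^1$. Passing from $\Xi$ to $\Psi$ adds at most $\eta_k$. This proves Eq.~\eqref{eq:image}.

The probability of an event changes by at most half the $L^1$ distance, which gives Eqs.~\eqref{eq:PL} and \eqref{eq:Pplus}. Finally, at given $X$, the probability of $p_y>0$ in $\Xi$ differs from $\frac12$ by at most $|X|/(\sqrt{2\pi}\,\delta_p)$. This gives Eq.~\eqref{eq:merge}.

\subsection*{S4. Low-lying states and the initial condition}
Let $\theta=\nu^{-1/2}\le1$. Both $\kappa^2\hat\Pi^2$ and $\hat Y^2$ are at most $\theta^2(2\hat n+1)$. Use $|U'||\kappa\Pi|\le\theta U'^2/2+(\kappa\Pi)^2/2\theta$ in Eq.~\eqref{eq:taylor}, and use Eq.~\eqref{eq:pair} for the pair terms. We obtain
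\begin{align*}
\pm D_j&\le\theta\Big[KU(\hat X_j)+\frac{1+K}2(2\hat n_j+1)\Big],\\
\pm D_{ij}&\le\theta w_1\sum_{l=i,j}\big(4\hat n_l+3+\hat P_l^2\big).
\end{align*}
Since $m\nu\ge1$, it follows that
\begin{equation}
\pm(\mathcal H-\mathcal H_0)\le C'\theta\,(\mathcal H_0+N),
\label{eq:form}
\end{equation}
where $C'$ depends only on $K$ and $\Lambda w_1$. The resolvents $(\mathcal H+N)^{-1}$ and $(\mathcal H_0+N)^{-1}$ therefore differ by $O(\theta)$ in norm.

Fix $N$ and a confining $U$. The spectrum of $\mathcal H_0$ below $m\nu$ is that of $\hat H_{1D}$, with eigenvectors $\Phi_n\otimes\chi^{\otimes N}$. As $\nu\to\infty$, each fixed low-lying eigenvalue of $\mathcal H$ thus converges to that of $\hat H_{1D}$. For a simple eigenvalue, the eigenvectors differ by $O(\theta)$ up to a phase. The ground state of $\hat H_{1D}$ is simple. Taking $U=\frac12(x+2)^2$ proves the statement about the initial state in Sec.~\ref{manybody}. Its norm error is preserved by the subsequent unitary evolution.

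It remains to prove the limits in Result 2, where $N=1$. Equation~\eqref{eq:Ueps} gives $|U_\epsilon'-U_0'|\le9\epsilon|x|$ and $U_\epsilon(2)=O(\epsilon^2)$. Hence $|U_\epsilon-U_0|\le\mathrm{const}\cdot\epsilon(1+U_0)$. Because $\epsilon\le\theta^4$, Eq.~\eqref{eq:form} remains valid, with a larger constant, when $\mathcal H$ contains $U_\epsilon$ and $\mathcal H_0$ contains $U_0$. Since $\nu\ge2\Omega$, we get $m\Delta\to\Delta_0$ as $\Omega\to\infty$, uniformly in $\omega$. The two lowest eigenvectors converge as well.

Equation~\eqref{eq:form} also bounds $\langle\hat X^2\rangle$ in these two states, so $|X_{10}|\to a_0$. The limit is positive because the first excited state of $-\frac12\partial_x^2+U_0$ is odd and has its only node at $x=0$. Finally, $|\Pi_{10}|$ stays bounded by Eq.~\eqref{eq:elements}. Equation~\eqref{eq:py} then gives $q/\Omega\to a_0$.

\end{document}
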